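\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\title{Attraction to fractal boundaries and polar sets\\ for isotropic L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kyprianou, Palau and Saizmaa \cite{KPS} conditioned an isotropic stable process to hit a sphere continuously, and raised the problem of doing so for general sets and general processes. We prove that their one-sided conditionings converge for conformally self-similar boundaries. These include the Koch snowflake, hyperbolic Julia sets and limit sets of convex cocompact Kleinian groups. The limit is a Doob $h$-transform, and its point of contact is governed by a new conformal measure on the boundary. For boundaries with two sides we obtain a dichotomy. Either the boundary is real-analytic, or the process lands on a set of smaller dimension than the boundary and the two natural conditionings have mutually singular limits. Polar sets behave in the opposite way. For every transient isotropic unimodal L\'evy process, with no scaling assumption, conditioning to hit a rectifiable or self-similar polar set converges and always selects Hausdorff measure.
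\end{abstract}

\section{Introduction}

Suppose that $X=(X_t,t\geq0)$, with probabilities $(\p_x,x\in\R^d)$, is a L\'evy process in dimension $d\geq2$ with characteristic exponent $\Psi$. We call it {\it isotropic unimodal} if, for each $t>0$, the increment $X_t-X_0$ has a density which is radial and non-increasing. Our principal example is
\[
\Psi(\xi)=|\xi|^\alpha,\qquad \alpha\in(0,2),
\]
which we call the {\it stable process}. It is transient, and its jump density and potential density are multiples of $|x|^{-d-\alpha}$ and $|x|^{\alpha-d}$.

Let $\sS$ be a compact set. The process may fail to touch $\sS$ because $\sS$ is polar, or because $\sS$ bounds a domain which the process leaves by a jump. One then conditions it to come within distance $\eps$ of $\sS$ and lets $\eps\to0$. The theory of $h$-transforms \cite{Doob,CW} attaches a process to each measure on $\sS$. It does not say whether the conditioning converges, nor which measure it selects.

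D\"oring and Weissmann \cite{DW} answered these questions for stable processes and an interval. Kyprianou, Palau and Saizmaa \cite{KPS} treated a sphere approached from one side. With Kwa\'snicki \cite{KKPS}, they treated subsets of a polar sphere or hyperplane approached from both sides. These proofs rest on explicit identities, and the concluding section of \cite{KPS} asks for general domains and general processes.

In this article we deal with sets for which there are no explicit identities and, in general, no obvious candidate for the limit. Theorem \ref{main1} gives convergence of the one-sided conditionings for self-similar boundaries. Theorem \ref{main2} shows that the measures so obtained are singular with respect to Hausdorff measure, and to each other, unless the boundary is analytic. Theorem \ref{main3} treats polar sets for all transient isotropic unimodal processes. It covers, for instance, Brownian motion in $\R^3$ conditioned to hit an arbitrary rectifiable curve.

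The closest analytic work that we know is that of Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR}. They prove a version of Dahlberg's theorem for the stable process in Lipschitz domains, by bounding the Green function divided by $\dist(\cdot,\sS)^{\alpha/2}$ in $L^2$ on surfaces parallel to the boundary. Theorems \ref{main1} and \ref{main2} describe what happens for fractal boundaries. Their classical counterpart is the study of Brownian harmonic measure as a Gibbs measure \cite{Carleson,PUZ}, where the existence of the measure is not at issue. Calef and Hardin \cite{CH,Calef} obtained Hausdorff measure from Riesz equilibrium measures by a different limit, in which the set is fixed and the kernel varies.

Our main tool from the literature is the boundary Harnack theory of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. We combine it with an extension of the Riesz--Bogdan--\.Zak transform \cite{BZ} to arbitrary conformal maps. This shows that every limit point of the conditioning transforms in a prescribed way under the local symmetries of $\sS$. An ergodic argument then leaves only one possibility.

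\section{Attraction towards a self-similar boundary}\label{sec2}

Let $D\subset\R^d$ be an open set whose boundary $\sS$ is compact and non-empty. Put $\delta(x)=\dist(x,\sS)$. We write $K_\eps$ for the open $\eps$-neighbourhood of a set $K$, and $A_\eps=D\cap\sS_\eps$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants. The constants $c,C$ may change from line to line.

A smooth diffeomorphism $\varphi$ between open subsets of $\R^d$ is {\it conformal} if its derivative is everywhere a multiple $|\varphi'|$ of an orthogonal matrix. It is a {\it symmetry} of $D$ if, in addition, $\varphi(x)\in D$ exactly when $x\in D$. We say that $D$ has {\it self-similar boundary} if there is a family $\cG$ of symmetries with the two properties below. The family must contain the identity and be closed under restriction, composition and inversion.
\begin{itemize}
\item[{\bf(S1)}] There are $r_0>0$ and $L\geq1$ such that, for all $z,z'\in\sS$ and $r,r'\in(0,r_0]$, some $\varphi\in\cG$ maps $B(z,r)$ into $B(z',r')$ with
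\[
L^{-1}\frac{r'}{r}\leq\frac{|\varphi(x)-\varphi(y)|}{|x-y|}\leq L\frac{r'}{r},\qquad x\neq y.
\]
\item[{\bf(S2)}] Let $\Lambda$ be the closed subgroup of $\R$ generated by the numbers $\log|\varphi'(z)|$, where $\varphi\in\cG$ and $\varphi(z)=z\in\sS$. Either $\Lambda=\R$, or $\cG$ consists of restrictions of similarities with ratios in $\e^{\Lambda}$.
\end{itemize}
Condition (S1) says that each piece of the boundary reappears inside every other piece. Condition (S2) cannot be omitted; see Remark \ref{sharp}. The following examples are checked in the Appendix.
\begin{enumerate}
\item The inside or outside of a sphere, or of the Koch snowflake.
\item Any non-empty, completely invariant union of Fatou components of a hyperbolic rational map whose Julia set is bounded.
\item Any non-empty invariant union of components of the domain of discontinuity of a non-elementary convex cocompact M\"obius group whose limit set is bounded, in any dimension.
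\item The complement of a self-similar set with the strong separation property.
\end{enumerate}

Let $X$ be the stable process. Write $T_A=\inf\{t\geq0:X_t\in A\}$ and $\tau=T_{D^c}$. Let $G_O$ be the Green function of an open set $O$, taken to be zero off $O\times O$, and let $G=G_D$. Fix $x_0\in D$ and decrease $r_0$ so that $\delta(x_0)>10r_0$. Set
\[
u(y)=G(x_0,y),\qquad M(x,y)=G(x,y)/u(y).
\]
By \cite[Theorem 2]{BKK}, $M(x,\cdot)$ extends continuously to $\sS$, where it is the Martin kernel. Applying (S1) to a fixed ball in $D$, we find $\kappa>0$ and points $z_r$ such that
\begin{equation}\label{cork}
B(z_r,\kappa r)\subset D\cap B(z,r),\qquad z\in\sS,\ 0<r\leq4r_0.
\end{equation}

For an open set $W$, which specifies the part of $\sS$ to be hit, consider the events
\[
C^1_\eps(W)=\{T_{A_\eps\cap W}<\tau\},\qquad C^2_\eps(W)=\{T_{A_\eps\cap W}<\tau=\infty\}.
\]
The second is used only when $D$ is unbounded. We abbreviate $C^k_\eps=C^k_\eps(\R^d)$. On $C^1_\eps$ the process comes close to $\sS$ before it leaves $D$. On $C^2_\eps$ it never leaves $D$, and its point of closest reach is close to $\sS$. These are the events used in \cite{KPS} inside and outside the sphere, respectively. We put
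\[
v=\one_D\ \text{ if }k=1,\qquad v(x)=\p_x(\tau=\infty)\ \text{ if }k=2.
\]

We assume that the conditioning is singular, that is,
\begin{equation}\label{null}
\lim_{\eps\to0}\p_x(C^k_\eps)=0,\qquad x\in D.
\end{equation}
By transience and quasi-left-continuity, this holds if $k=2$ or if $\sS$ is polar. It also holds if $D^c$ has an interior point. Indeed, (S1) then gives \eqref{cork} for $D^c$. Hence, from any $x\in D$ near $\sS$, the process leaves $B(x,\delta(x)/2)$ by a jump into $D^c$ with probability at least $c$. By the strong Markov property at $T_{A_\eps}$, the limit in \eqref{null} is at most $1-c$ times itself. In the only remaining case, $k=1$ and $D^c=\sS$ is hit with positive probability, so no limit is needed.

\begin{theorem}[Stable process attracted to a self-similar boundary]\label{main1}
Suppose that $D$ has self-similar boundary, $k\in\{1,2\}$ and \eqref{null} holds. There are $\gamma_k\geq0$ and a probability measure $\mu_k$ with support $\sS$ such that the following hold for every $x\in D$.
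\begin{enumerate}
\item[(i)] If $W$ is open, meets $\sS$ and satisfies $\mu_k(\partial W)=0$, then
\[
\lim_{\eps\to0}\frac{\p_x(C^k_\eps(W))}{\p_{x_0}(C^k_\eps)}=H(x):=\int_WM(x,z)\,\mu_k(\dd z).
\]
\item[(ii)] For such $W$ and each $t>0$, uniformly over events $F\in\sigma(X_r,r\leq t)$,
\begin{equation}\label{conv}
\lim_{\eps\to0}\p_x\big(F,\ t<T_{A_\eps\cap W}\mid C^k_\eps(W)\big)=\E_x\left[\one_F\one_{(t<\tau)}\frac{H(X_t)}{H(x)}\right].
\end{equation}
\item[(iii)] For $\lambda\in\e^\Lambda$ we have $\p_x(C^k_{\lambda\eps})/\p_x(C^k_\eps)\to\lambda^{\gamma_k}$. Moreover,
\begin{equation}\label{gibbs}
\mu_k(B(z,r))\asymp r^{d-\alpha-\gamma_k}u(z_r)^k,\qquad z\in\sS,\ r\leq r_0.
\end{equation}
\item[(iv)] For $\varphi\in\cG$ and $z\in\sS\cap\dom\varphi$, the limit
\begin{equation}\label{J}
J_\varphi(z)=|\varphi'(z)|^{d-\alpha}\lim_{D\ni y\to z}\frac{(uv)(\varphi(y))}{(uv)(y)}
\end{equation}
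exists. The pair $(\gamma_k,\mu_k)$ is the only pair $(\gamma,\mu)$, consisting of a real number and a probability measure on $\sS$, such that
\begin{equation}\label{conf}
\mu(\varphi(E))=\int_E|\varphi'|^{-\gamma}J_\varphi\,\dd\mu,\qquad\varphi\in\cG,\ E\subset\sS\cap\dom\varphi\text{ Borel}.
\end{equation}
\end{enumerate}
\end{theorem}

The right-hand side of \eqref{conv} defines the Doob transform $\p^H_x$ of the killed process. Denote its lifetime by $\zeta$. As Martin boundary theory leads one to expect, this process reaches $\sS$ continuously.

\begin{proposition}[The point of contact]\label{contact}
Under $\p^H_x$, the lifetime is finite, $X_{\zeta-}$ exists and
\begin{equation}\label{hit}
\p^H_x(X_{\zeta-}\in\dd z)=\one_W(z)\frac{M(x,z)}{H(x)}\,\mu_k(\dd z).
\end{equation}
\end{proposition}

\begin{remark}
The general theory of time reversal \cite{Naga,CW} now supplies the repelled process. The reversal of $\p^H_x$ from $\zeta$ is the $G(x,\cdot)$-transform of the killed process, entering continuously from $\sS$ with the law \eqref{hit}. For the ball and $x=0$ this is the dual process found in \cite{KPS}.
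\end{remark}

\section{Singularity and rigidity}

Let $s$ be the Hausdorff dimension of $\sS$ and let $\sigma$ be the restriction of $\cH^s$ to $\sS$, normalised to have mass one. For a self-similar boundary this makes sense, and
\begin{equation}\label{AD}
\sigma(B(z,r))\asymp r^s,\qquad z\in\sS,\ r\leq r_0.
\end{equation}
Results of this kind are classical \cite{Falconer}; a proof is included in Section \ref{sec5}.

For the sphere, it is observed in \cite[Remark 1]{KPS} that several choices of conditioning events give the same limit. The next theorem shows how exceptional this is. Statements about $\mu_2$ apply when $D$ is unbounded.

\begin{theorem}[Dichotomy for the law of the point of contact]\label{main2}
Suppose that $D$ has self-similar boundary and that $D^c$ has an interior point. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] The set $\sS$ is a real-analytic hypersurface, and if $d\geq3$ it is a finite union of disjoint round spheres. In this case $\sigma\asymp\mu_1\asymp\mu_2$, $\gamma_1=1-\alpha/2$ and $\gamma_2=1$.
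\item[(b)] The measures $\sigma,\mu_1,\mu_2$ are pairwise singular, and each $\mu_k$ is carried by a set of Hausdorff dimension strictly less than $s$.
\end{enumerate}
\end{theorem}

Thus, for every $\alpha$, the stable process conditioned to hit the Koch snowflake lands on a set of dimension less than $\log4/\log3$. When it starts outside, the point of contact alone reveals which of the two conditionings was used.

\section{Attraction towards a polar set}

Now let $X$ be any transient isotropic unimodal L\'evy process. Transience is automatic for $d\geq3$, and a Gaussian component is allowed. Write $g(|x|)$ for its potential density. For a bounded open set $A$, let $e_A$ be the equilibrium measure and $\Cp(A)$ its mass, so that
\[
\p_x(T_A<\infty)=\int g(|x-y|)\,e_A(\dd y).
\]

For an integer $1\leq s<d$, we call a compact set $\sS$ {\it rectifiable of dimension $s$} if it is countably $s$-rectifiable, $0<\cH^s(\sS)<\infty$, and
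\begin{equation}\label{mink}
|\sS_r|\sim b_{d-s}r^{d-s}\cH^s(\sS),\qquad r\to0.
\end{equation}
Here $b_n$ is the volume of the unit ball in $\R^n$. By \cite[3.2.39]{Federer}, this includes every Lipschitz image of a compact subset of $\R^s$ that has positive $\cH^s$-measure.

\begin{theorem}[Unimodal processes attracted to a polar set]\label{main3}
Let $\sS$ be compact and polar for $X$. Suppose that $\sS$ is rectifiable, or that $D=\R^d\setminus\sS$ has self-similar boundary. Then $e_{\sS_\eps}/\Cp(\sS_\eps)$ converges weakly to the normalised Hausdorff measure $\sigma$. For $x\notin\sS$, the limit \eqref{conv} holds with $k=1$, $W=\R^d$ and
\[
H(x)=\int_\sS g(|x-z|)\,\sigma(\dd z).
\]
Under $\p^H_x$ the lifetime is finite and $X_{\zeta-}$ has law $g(|x-z|)\sigma(\dd z)/H(x)$.
\end{theorem}

\begin{remark}\label{sharp}
Convergence can fail even when (S1) holds. Take the stable process, and let $K$ be the Cantor set in a unit segment generated by two similarities of small ratio $\rho$. For $\eps=\rho^{n-1/4}$ and for $\eps=\rho^{n-3/4}$, the set $K_\eps$ consists of $2^n$ pieces. Each lies between balls of radii $\eps$ and $(1+\rho^{1/4})\eps$. The probability of reaching another piece from a given one is at most $C\sum_{j\geq0}2^j\rho^{(j+1/4)(d-\alpha)}$. So $\Cp(K_\eps)/(2^n\Cp(B(0,\eps)))\to1$ as $\rho\to0$, uniformly in $n$.

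Now let $\sS$ be the union of $K$ and a disjoint translate of $\rho^{1/2}K$. The second set carries about $1/2$ of the equilibrium measure of $\sS_\eps$ along the first sequence and about $1/3$ along the second. The two sequences therefore lead to different $h$-transforms.
\end{remark}

\section{A criterion for convergence}\label{sec5}

In this section $D$ has self-similar boundary and no process is involved. On a ball, a conformal map is M\"obius if $d\geq3$, and holomorphic or antiholomorphic if $d=2$. Hence, after rescaling to $r=r'=1$, the maps in (S1) have uniformly bounded derivatives of each positive order on $B(z,3/4)$.

A {\it cocycle} is a family of positive continuous functions $J_\varphi$ on $\sS\cap\dom\varphi$, $\varphi\in\cG$, which is compatible with restriction and satisfies $J_{\psi\circ\varphi}=(J_\psi\circ\varphi)J_\varphi$. A {\it gauge} for it is a positive function $m$ such that $m(z,r)\asymp m(z,r/2)$ and, for the maps in (S1),
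\begin{equation}\label{gauge}
J_\varphi\asymp m(z',r')/m(z,r)\quad\text{on }\sS\cap B(z,r/2).
\end{equation}
We say that $\lambda>0$ is {\it allowed} for $(\varphi,z)$ if $\lambda<|\varphi'(z)|$, or if $\varphi$ is a similarity of ratio $\lambda$. Since symmetries preserve $\sS$, in both cases
\begin{equation}\label{distance}
\delta(\varphi(x))\geq\lambda\delta(x)\quad\text{for all $x$ near $z$}.
\end{equation}

\begin{proposition}\label{criterion}
Let $J$ be a cocycle with gauge $m$. For each $t\in\R$ and all small $\eps>0$, let $\nu^\eps_t$ be a finite measure on the closure of $\sS_{\e^t\eps}$, where $\nu^\eps_0$ has mass one. Assume that, whenever $\theta>1$ and $\e^{t'-t}$ is allowed for $(\varphi,z)$, the point $z\in\sS$ has a neighbourhood $V$ such that, for all open $W'\Subset W\subset V$,
\begin{equation}\label{local}
\nu^\eps_{t'}(\varphi(W'))\leq\theta J_\varphi(z)\,\nu^\eps_t(\overline W)\quad\text{for all small }\eps.
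\end{equation}
Then exactly one pair $(\gamma,\mu)$ satisfies \eqref{conf}. We have $\gamma\geq0$ and $\mu(B(z,r))\asymp r^{-\gamma}m(z,r)$, and $\nu^\eps_t\to\e^{\gamma t}\mu$ weakly for every $t\in\Lambda$.
\end{proposition}

The proposition is modelled on the unique ergodicity of horocycle foliations \cite{BM}. It takes the place of Lalley's renewal theorem \cite{Lalley}, which is the usual tool for the Minkowski content of self-conformal sets \cite{KK}. Conformal measures, and the device of magnifying at a density point, are familiar from \cite{Sullivan}.

\begin{proof}
{\it Step 1: limit points.} Given $t$, each point of $\sS$ is of the form $\varphi(z)$ with $|\varphi'(z)|>\e^t$, by (S1). So \eqref{local} and compactness show that the mass of $\nu^\eps_t$ stays bounded as $\eps\to0$. Take a countable dense set of times containing $0$, any given time, and $\Lambda$ if $\Lambda$ is discrete. Every sequence $\eps\to0$ has a subsequence along which $\nu^\eps_t\to\nu_t$ for all these times. The $\nu_t$ are carried by $\sS$.

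Pass to the limit in \eqref{local} and shrink $W$ to a compact set. Then cut a Borel set $E$ into small pieces and let $\theta\downarrow1$. This gives
\begin{equation}\label{cov}
\nu_{t'}(\varphi(E))\leq\int_EJ_\varphi\,\dd\nu_t\quad\text{if $\e^{t'-t}$ is allowed at each point of $E$}.
\end{equation}
Taking $\varphi$ to be the identity shows that $\nu_t$ increases with $t$. Define $\nu_t$ at the remaining times as the limit from the right. Then \eqref{cov} remains true for all real $t,t'$ such that $\e^{t'-t}<|\varphi'|$ on $E$.

\smallskip
{\it Step 2: the mass of balls.} Apply \eqref{cov} to the inverse of a map in (S1) to get
\[
\frac{\nu_t(B(z,r/2))}{m(z,r)}\leq C\,\frac{\nu_{t+\log(2Lr'/r)}(B(z',r'))}{m(z',r')}.
\]
Fix finitely many points $y_i\in\sS$ such that the sets $B_i=\sS\cap B(y_i,r_0/2)$ cover $\sS$, and write $|\nu_t|=\nu_t(\sS)$. Taking $r=r_0$, $r'=r_0/(2L\e)$ and summing over $z=y_i$ gives $|\nu_t|\leq C|\nu_{t-1}|$. Next take $(z',r')=(y_1,r_0)$ for an upper bound, and $(z,r)=(y_i,r_0)$ for a lower bound. We obtain
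\[
\nu_t(B(z,r))\asymp m(z,r)\,|\nu_{t-\log r}|,\qquad t\in\R,\ z\in\sS,\ r\leq r_0/2.
\]
Sum this over a maximal $r$-separated subset of $\sS$. The ratio $|\nu_t|/|\nu_{t-\log r}|$ is then seen to be comparable to a quantity independent of $t$. Hence $|\nu_{t+T}|\asymp|\nu_t||\nu_T|$ for $t\in\R$ and $T\geq0$. By Fekete's lemma, $|\nu_t|\asymp\e^{\gamma t}$ on $\R$ for some $\gamma\geq0$. Therefore
\begin{equation}\label{balls}
\e^{-\gamma t}\nu_t(B(z,r))\asymp r^{-\gamma}m(z,r).
\end{equation}

\smallskip
{\it Step 3: an invariant density.} Let $\dd t$ be Haar measure on $\Lambda$. On $\sS\times\Lambda$ define
\[
\mathfrak M(\dd z,\dd t)=\nu_t(\dd z)\dd t,\qquad\Phi(z,t)=(\varphi(z),t+\log|\varphi'(z)|).
\]
Let $\chi\geq0$ be continuous with compact support in the range of $\Phi$. Use \eqref{cov} on small pieces on which $|\varphi'|$ is nearly constant, and let the mesh tend to zero. This gives $\int\chi\,\dd\mathfrak M\leq\int(\chi\circ\Phi)J_\varphi\,\dd\mathfrak M$. The same inequality for $\varphi^{-1}$ shows that
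\begin{equation}\label{inv}
\int\chi\,\dd\mathfrak M=\int(\chi\circ\Phi)J_\varphi\,\dd\mathfrak M.
\end{equation}

By \eqref{inv}, the average of $\e^{-\gamma t}\nu_t$ over $\Lambda\cap[0,T]$ satisfies \eqref{conf}, against any fixed test function, up to an error $O(1/T)$. A normalised limit point $\mu$ of these averages satisfies \eqref{conf} and the estimate \eqref{balls}. In particular it has support $\sS$. By differentiation of measures, $\mathfrak M$ has a bounded density $f$ with respect to $\e^{\gamma t}\mu(\dd z)\dd t$. The latter measure also satisfies \eqref{inv}. So $f\circ\Phi=f$ almost everywhere, for each $\varphi\in\cG$.

\smallskip
{\it Step 4: bounded invariant functions are constant.} If $\Lambda=\R$, convolution in $t$ reduces the claim to functions $f$ that are uniformly Lipschitz in $t$. In either case $\mu$-almost every $z$ is then a Lebesgue point of $f(\cdot,t)$ for all $t$ at once. Fix such a $z$ and a sequence $t_n\to\infty$ in $\Lambda$. For each $i$, let $\psi_n$ be a map from (S1) taking $B(y_i,r_0)$ into $B(z,\e^{-t_n})$.

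By \eqref{conf} and \eqref{gauge}, $\mu(\psi_n(E))\asymp\mu(B(z,\e^{-t_n}))\mu(E)$ for $E\subset B_i$. Hence $f(\psi_n(\cdot),t)\to f(z,t)$ in $L^1(B_i,\mu)$. The functions $a_n=t_n+\log|\psi_n'|$ are $\Lambda$-valued, bounded and equicontinuous on $B_i$. Along a subsequence they converge uniformly to a function $a$, and
\begin{equation}\label{blow}
f(y,t+t_n)=f(\psi_n(y),t+a_n(y))\longrightarrow f^*(y,t):=f(z,t+a(y))
\end{equation}
for $\mu$-almost every $y\in B_i$ and all $t\in\Lambda$. Use one subsequence for all $i$. Since $\mu$ has full support, the limits fit together to a continuous function $f^*$ on $\sS\times\Lambda$.

Symmetries preserve $\mu$-null sets, so $f^*\circ\Phi=f^*$ almost everywhere, and hence everywhere. Evaluating at a fixed point $y$ of $\varphi$ shows that $\log|\varphi'(y)|$ is a period of $f(z,\cdot)$. By the definition of $\Lambda$, the function $f(z,\cdot)$ is constant. This holds for almost every $z$. Returning to \eqref{blow}, we conclude that $f$ is constant almost everywhere.

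\smallskip
{\it Step 5: conclusion.} We have $\nu_t=c\,\e^{\gamma t}\mu$ for almost every $t\in\Lambda$. By monotonicity this holds for every $t\in\Lambda$, and $|\nu_0|=1$ gives $c=1$. Suppose that $(\gamma',\mu')$ also satisfies \eqref{conf}. Then (S1) gives $\mu'(B(z,r))\asymp r^{-\gamma'}m(z,r)$, as in Step 2. Summing over an $r$-separated set gives $\gamma'=\gamma$. The density $\dd\mu'/\dd\mu$ is then bounded and invariant, so $\mu'=\mu$ by Step 4. In particular the limit does not depend on the subsequence.
\end{proof}

As a first application, let $\nu^\eps_t$ be Lebesgue measure on $\sS_{\e^t\eps}$ divided by $|\sS_\eps|$. By \eqref{distance}, the proposition applies with $J_\varphi=|\varphi'|^d$ and $m(z,r)=r^d$. It gives a measure with $\mu(B(z,r))\asymp r^{d-\gamma}$, which proves \eqref{AD}.

\section{Proof of Theorem \ref{main1}}

\subsection{Boundary estimates}

Call $f\geq0$ {\it admissible} in a ball $B$ if it vanishes on $B\setminus D$ and
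\[
f(x)=\E_x\big[f(X_{T_{(D\cap B)^c}})\big]\in(0,\infty),\qquad x\in D\cap B.
\]
We recall three facts from \cite{BKK}, valid for any open set. First, if $f$ is admissible in $B(z,r)$ with $z\in\sS$, then
\begin{equation}\label{BHP}
f(x)\asymp G_{D\cap B(z,r)}1(x)\int_{|y-z|>r/2}\frac{f(y)}{|y-z|^{d+\alpha}}\,\dd y,\qquad x\in D\cap B(z,r/2),
\end{equation}
with constants depending only on $d$ and $\alpha$ (Lemma 7 there). Second, the ratio of two such functions has a positive finite limit at $z$ (Lemma 8). Third, $M(\cdot,z)$ is harmonic in $D$ if $\int G_{D\cap B(z,1)}1(y)|y-z|^{-d-\alpha}\dd y=\infty$ (Theorem 2).

Harnack's inequality for the stable process needs no connectedness. It gives $u(z_r)\asymp u(z'_{r'})$ when $r\asymp r'$ and $|z-z'|\leq Cr$. From \eqref{BHP},
\begin{equation}\label{torsion}
u(x)\asymp r^{-\alpha}u(z_r)\,G_{D\cap B(z,r)}1(x),\qquad x\in D\cap B(z,r/2),\ r\leq4r_0.
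\end{equation}
Also $v\asymp u^{k-1}$ on $A_{r_0}$, and so $u\leq Cv$ there. The next lemma is of a standard kind; compare \cite{SW}.

\begin{lemma}\label{green}
There is $\beta>0$ such that
\begin{align}
G(x,y)&\leq Cu(x)(|x-y|\wedge r_0)^{\beta-d},&&x\in A_{r_0},\ y\in D,\label{U1}\\
G(x,y)&\leq C_\rho\, u(x)u(y),&&x,y\in A_{r_0},\ |x-y|\geq\rho.\label{U2}
\end{align}
Moreover, $M(\cdot,z)$ is harmonic in $D$ for each $z\in\sS$.
\end{lemma}

\begin{proof}
Put $N(r)=\int_{|y-z|>r}u(y)|y-z|^{-d-\alpha}\dd y$ for $r\leq 2r_0$. By \eqref{BHP}, $N(r)\asymp r^{-\alpha}u(z_r)$. Integrating over $B(z_r,\kappa r/2)$ gives $N(\kappa r/2)-N(r)\geq cN(r)$. So $N(r)\geq cr^{-\beta}$ for some $\beta\in(0,\alpha)$, uniformly in $z$. That is,
\[
u(z_r)\geq cr^{\alpha-\beta}.
\]
As $N(0+)=\infty$, harmonicity follows from \eqref{torsion} and the third fact above.

Let $r=|x-y|\wedge r_0$. If $\delta(x)\geq r/8$, then $G(x,y)\leq Cr^{\alpha-d}$ and $u(x)\geq cr^{\alpha-\beta}$, which gives \eqref{U1}. Otherwise let $z\in\sS$ be nearest to $x$. Then $G(\cdot,y)$ is admissible in $B(z,r/2)$, and
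\[
G(x,y)/u(x)\asymp G(z_{r/4},y)/u(z_{r/4})\leq Cr^{\beta-d}.
\]
For \eqref{U2}, repeat this argument, replacing the bound $G(\cdot,y)\leq Cr^{\alpha-d}$ by the bound $G(\cdot,y)\leq C_\rho u(y)$ that \eqref{U1} provides.
\end{proof}

\subsection{Conformal maps}

The Riesz--Bogdan--\.Zak transform is exact only for M\"obius maps. For other conformal maps it holds up to a bounded perturbation.

\begin{lemma}\label{kelvin}
Let $\varphi$ be conformal near the closed ball $\overline{B(z,2\rho)}$, and let $O\subset B(z,\rho)$ be open. Put
\[
q=|\varphi'|^{(d-\alpha)/2},\qquad\widetilde G(x,y)=q(x)q(y)G_{\varphi(O)}(\varphi(x),\varphi(y)).
\]
There is a linear operator $\cK$ with
\begin{equation}\label{Kbound}
|\cK f(x)|\leq C|f(x)|+C\int_O|x-y|^{2-\alpha-d}|f(y)|\,\dd y
\end{equation}
such that, for bounded $f$ on $O$,
\begin{equation}\label{resolvent}
G_Of-\widetilde Gf=\widetilde G\cK G_Of=G_O\cK\widetilde Gf.
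\end{equation}
The constant depends only on $d,\alpha,\rho$, the bi-Lipschitz constant of $\varphi$ on $B(z,2\rho)$ and bounds on its first three derivatives there.
\end{lemma}

\begin{proof}
Let $U=B(z,2\rho)$. For $x,y\in U$,
\[
|\varphi(x)-\varphi(y)|^2=|\varphi'(x)||\varphi'(y)||x-y|^2\big(1+O(|x-y|^2)\big).
\]
For M\"obius maps there is no error term. For holomorphic maps, the function $(\varphi(x)-\varphi(y))^2/(\varphi'(x)\varphi'(y)(x-y)^2)$ is holomorphic, symmetric and equal to $1$ on the diagonal, so its first derivatives vanish there. The antiholomorphic case follows by reflection.

Let $\cE(f,f)=c\iint(f(x)-f(y))^2|x-y|^{-d-\alpha}\dd x\dd y$ be the Dirichlet form of $X$. Define $\mathcal Tf$ by $(\mathcal Tf)\circ\varphi=f/q$. For $f\in C_c^\infty(O)$, a change of variables gives
\[
\cE(\mathcal Tf,\mathcal Tf)=c\iint_{U\times U}q(x)q(y)\left(\frac{f(x)}{q(x)}-\frac{f(y)}{q(y)}\right)^2\frac{1+O(|x-y|^2)}{|x-y|^{d+\alpha}}\,\dd x\dd y+\int O(1)f^2.
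\]
As in the ground state representation of \cite{FLS}, write
\begin{align*}
q(x)q(y)\left(\frac{f(x)}{q(x)}-\frac{f(y)}{q(y)}\right)^2&=(f(x)-f(y))^2\\
&\quad+f(x)^2\frac{q(y)-q(x)}{q(x)}+f(y)^2\frac{q(x)-q(y)}{q(y)}.
\end{align*}
Since $q$ is $C^2$, the principal value of $\int_U(q(y)-q(x))|x-y|^{-d-\alpha}\dd y$ is bounded on $B(z,\rho)$. The error $O(|x-y|^2)$ produces an integrable kernel. Hence
\[
\cE(\mathcal Tf,\mathcal Tf)=\cE(f,f)+\langle\cK f,f\rangle
\]
for a symmetric operator $\cK$ satisfying \eqref{Kbound}.

The spaces $C_c^\infty(O)$ and $C_c^\infty(\varphi(O))$ are cores for the two killed processes \cite[Theorem 4.4.3]{FOT}. So $\mathcal T$ identifies their form domains. For $\chi$ in the form domain of $O$, the definition of the Green operators gives
\[
\cE(G_Of,\chi)=\langle f,\chi\rangle=\cE(\mathcal T\widetilde Gf,\mathcal T\chi)=\cE(\widetilde Gf,\chi)+\langle\cK\widetilde Gf,\chi\rangle.
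\]
Uniqueness of weak solutions gives \eqref{resolvent} almost everywhere. It holds everywhere in $O$ because Green potentials of bounded functions are continuous.
\end{proof}

\begin{lemma}\label{cocycle}
For $\varphi\in\cG$, the ratios $(u\circ\varphi)/u$ and $(v\circ\varphi)/v$ have positive finite limits at each point of $\sS\cap\dom\varphi$. Formula \eqref{J} defines a cocycle with gauge $m(z,r)=r^{d-\alpha}u(z_r)^k$.
\end{lemma}

\begin{proof}
Fix $z\in\sS\cap\dom\varphi$ and use Lemma \ref{kelvin} with $O=D\cap B(z,\rho)$. For each $y\in O$, the ratio $G_O(x,y)/u(x)$ converges as $x\to z$. By \eqref{U1} these ratios are uniformly integrable in $y$. So $G_Of/u$ has a finite limit at $z$ for every bounded $f$. By \eqref{resolvent}, the same holds for $\widetilde Gf/u$.

Choose a non-zero $f\geq0$ in $C_c(O)$. Then $(\widetilde Gf/q)\circ\varphi^{-1}$, extended by zero, is admissible in a small ball about $\varphi(z)$. Its ratio to $u$ therefore has a positive finite limit at $\varphi(z)$. It follows that $(u\circ\varphi)/u$ has a finite limit at $z$. The same holds for $\varphi^{-1}$, so this limit is positive. When $k=2$, the function $v$ is admissible, so $v/u$ has positive finite limits on $\sS$. This proves the first assertion. Continuity of $J_\varphi$ and the chain rule follow.

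Now let $\varphi$ be as in (S1). Take $y\in\sS\cap B(z,r/2)$ and $O=D\cap B(y,r/8)$. After rescaling to $r=r'=1$, the functions $\cK G_O1$ and $\cK\widetilde G1$ are uniformly bounded. So \eqref{resolvent} gives $\widetilde G1\asymp G_O1$. Undoing the scaling,
\[
(r')^{-\alpha}(G_{\varphi(O)}1)\circ\varphi\asymp r^{-\alpha}G_O1.
\]
We have $D\cap B(\varphi(y),r'/(8L))\subset\varphi(O)\subset D\cap B(\varphi(y),2r')$. By \eqref{torsion}, $(u\circ\varphi)/u\asymp u(z'_{r'})/u(z_r)$ near $y$. Since $v\asymp u^{k-1}$, this proves \eqref{gauge}.
\end{proof}

\subsection{Hitting probabilities as potentials}\label{potentials}

For a bounded open set $A\subset D$, put $w_A(x)=\E_x[v(X_{T_A});T_A<\tau]$. By the strong Markov property,
\[
\p_x(C^k_\eps(W))=w_{A_\eps\cap W}(x).
\]
We use a classical approximation of $w_A$ by potentials. Mark the path at rate $n$ while it is in $A$, and let $\varsigma_n$ be the time of the first mark. Set
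\[
w^n_A(x)=\E_x[v(X_{\varsigma_n});\varsigma_n<\tau],\qquad f^n_A=n\one_A(v-w^n_A).
\]
The function $v$ is bounded, continuous on $D$ and excessive for the killed process. Hence $w^n_A\leq v$, and $w^n_A$ increases with $A$. As $A$ is open, $w^n_A\uparrow w_A$. The potential $Gf^n_A$ is the expected sum of $v-w^n_A$ over all marks before $\tau$. The expected number of marks is finite and the sum telescopes, so
\[
Gf^n_A=w^n_A.
\]
We shall also use the following comparison. For $F_n\geq0$ and $a>0$,
\begin{equation}\label{compare}
\liminf_nGF_n\geq av\ \text{ a.e. on }A\quad\Longrightarrow\quad\liminf_nGF_n\geq aw_A\ \text{ on }D.
\end{equation}
Indeed, $GF_n(x)\geq\E_x[GF_n(X_{\varsigma_j});\varsigma_j<\tau]$, and the law of $X_{\varsigma_j}$ is absolutely continuous and carried by $A$. Apply Fatou's lemma in $n$ and then let $j\to\infty$.

For $\eps<r_0$ write $w_\eps=w_{A_\eps}$, $Z_\eps=w_\eps(x_0)$ and $f_n=f^n_{A_\eps}$. The mass of $u(y)f_n(y)\dd y$ increases to $Z_\eps$. Let $\nu_\eps$ be the weak limit of these measures along a subsequence, to which $n$ is restricted from now on. On an open set $W$ we have $f_n\leq f^n_{A_\eps\cap W}$. Therefore
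\begin{equation}\label{lower}
\int_WM(x,y)\,\nu_\eps(\dd y)\leq w_{A_\eps\cap W}(x),\qquad x\in D,\ \delta(x)>\eps.
\end{equation}
In the other direction, for open sets $W'\Subset W$, the bound \eqref{U2} gives
\begin{equation}\label{cut}
G(f_n\one_W)\geq w^n_{A_\eps}-CZ_\eps u\quad\text{on }A_\eps\cap W',
\end{equation}
where $C$ does not depend on $n$ or $\eps$.

\subsection{Completion of the proof}

We verify \eqref{local} for $\nu^\eps_t=\nu_{\e^t\eps}/Z_\eps$. Let $\lambda$ be allowed for $(\varphi,z)$ and let $\theta>1$. Apply Lemma \ref{kelvin} with $O=D\cap B$, where $B=B(z,\rho)$ is so small that $B$ and $\varphi(B)$ lie in $\sS_{r_0}$. Let $a_u$ and $a_v$ be the limits at $z$ of $(u\circ\varphi)/u$ and $(v\circ\varphi)/v$. Choose a ball $V\subset B(z,\rho/2)$ about $z$ on which \eqref{distance} holds. We also require that, on $D\cap V$, these two ratios and $q$ are within a factor $\theta$ of their limits at $z$.

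Fix $W'\Subset W\subset V$ and put $\hat f_n=f_n\one_W$. By \eqref{U1}, $G\hat f_n\leq CZ_\eps$ outside $B$. By \eqref{BHP}, the probability of leaving $O$ into $B^c$ from $x\in D\cap V$ is at most $Cu(x)$. The strong Markov property gives
\[
G_O\hat f_n\geq G\hat f_n-CZ_\eps u\quad\text{on }D\cap V.
\]
Next, $0\leq G_O\hat f_n\leq w_\eps\leq1$, and $w_\eps\to0$ pointwise by \eqref{null}. By \eqref{Kbound}, $|\cK G_O\hat f_n|\leq\chi_\eps$, where the functions $\chi_\eps$ do not depend on $n$, are uniformly bounded, and tend to zero pointwise. By \eqref{U1}, for $x\in D\cap V$ and $y\in O$,
\[
\widetilde G(x,y)\leq CG(\varphi(x),\varphi(y))\leq Cu(x)|x-y|^{\beta-d}.
\]
Hence $\widetilde G\chi_\eps/u\to0$ uniformly on $D\cap V$. Combine these estimates with \eqref{resolvent}, \eqref{cut} and $u\leq Cv$. Since $w^n_{A_\eps}\to v$ on $A_\eps$, we get
\[
\liminf_n\widetilde G\hat f_n\geq(1-o(1))v\quad\text{on }A_\eps\cap W',
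\]
where $o(1)$ tends to zero with $\eps$, uniformly in the point.

Define $F_n$ on $\varphi(O)$ by $F_n\circ\varphi=q|\varphi'|^{-d}\hat f_n$, and let it be zero elsewhere. Then
\[
(GF_n)\circ\varphi\geq\widetilde G\hat f_n/q,\qquad GF_n(x_0)=\int(u\circ\varphi)\,q\hat f_n\leq\theta^2a_uq(z)\int_Wuf_n.
\]
By \eqref{distance}, $A_{\lambda\eps}\cap\varphi(W')\subset\varphi(A_\eps\cap W')$. On this set, for small $\eps$,
\[
\liminf_nGF_n\geq\frac{v}{\theta^3a_vq(z)}.
\]
Now \eqref{lower} and \eqref{compare}, both at $x_0$, yield
\[
\nu_{\lambda\eps}(\varphi(W'))\leq w_{A_{\lambda\eps}\cap\varphi(W')}(x_0)\leq\theta^5q(z)^2a_ua_v\,\nu_\eps(\overline W)=\theta^5J_\varphi(z)\,\nu_\eps(\overline W).
\]
As $\theta>1$ is arbitrary, this is \eqref{local}. Proposition \ref{criterion} gives $\gamma_k$ and $\mu_k$ satisfying (iv) and \eqref{gibbs}. It also gives $\nu_\eps/Z_\eps\to\mu_k$, and $Z_{\lambda\eps}/Z_\eps\to\lambda^{\gamma_k}$ for $\lambda\in\e^\Lambda$.

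To prove (i), we may assume that $W$ is bounded. If $W\Subset W_1$, then \eqref{cut} and \eqref{compare} give
\[
w_{A_\eps\cap W}(x)\leq(1+o(1))\int_{\overline{W_1}}M(x,y)\,\nu_\eps(\dd y).
\]
Divide this and \eqref{lower} by $Z_\eps$, let $\eps\to0$, and shrink $W_1$ to $\overline W$. This proves (i), and the rest of (iii) follows.

Finally, by the Markov property, the conditional probability in \eqref{conv} equals
\[
\E_x\left[\one_F\one_{(t<\tau\wedge T_{A_\eps\cap W})}\frac{w_{A_\eps\cap W}(X_t)}{w_{A_\eps\cap W}(x)}\right].
\]
On $\{t<\tau\}$, the path up to time $t$ stays at a positive distance from $\sS$ almost surely, by quasi-left-continuity. By (i), the variable multiplying $\one_F$ converges almost surely to $\one_{(t<\tau)}H(X_t)/H(x)$. By \eqref{U1},
\[
Gf_n(y)\leq C\int(|y-y'|\wedge r_0)^{\beta-d}u(y')f_n(y')\,\dd y'.
\]
The density of $X_t$ is bounded. So Minkowski's inequality shows that $w_\eps(X_t)/Z_\eps$ is bounded in $L^p(\p_x)$ for $1<p<d/(d-\beta)$. The convergence therefore holds in $L^1(\p_x)$, which proves (ii).\hfill$\square$

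\subsection{Proof of Proposition \ref{contact}}

The law $\p^H_x$ is the mixture of the $M(\cdot,z)$-transforms $\p^z_x$, with the weights on the right-hand side of \eqref{hit}. It suffices to show that $\zeta<\infty$ and $X_{\zeta-}=z$ under $\p^z_x$. For a stopping time $T$,
\[
\p^z_x(T<\zeta)=\E_x[M(X_T,z);T<\tau]/M(x,z).
\]
By \eqref{BHP}, $M(y,z)\leq C|y|^{\alpha-d}$ for large $y$, so the paths are bounded. By harmonicity, they leave every compact subset of $D$ before $\zeta$. Hence they enter every $A_\eps$ before $\zeta$.

By Lemma \ref{green}, $M(\cdot,z)\leq C_\rho v$ outside $B(z,\rho)$. As $v$ is excessive, the probability that $|X_t-z|>\rho$ at some time $t\geq T_{A_\eps}$ is at most $C_\rho w_\eps(x)/M(x,z)$. This tends to zero with $\eps$. Thus $X_t\to z$ as $t\uparrow\zeta$. By \eqref{U1}, the function $G(x,\cdot)M(\cdot,z)$ is locally integrable on $\R^d$. So the time spent in any bounded set is finite, and $\zeta<\infty$.\hfill$\square$

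\section{Proof of Theorem \ref{main2}}

By (S1), both $D$ and the interior of $D^c$ accumulate at each point of $\sS$. If $\sS$ is an analytic hypersurface, then $D$ is a smooth open set. Comparison with interior and exterior balls gives $u\asymp\delta^{\alpha/2}$ near $\sS$, and \eqref{gibbs} gives the assertions in (a) about $\mu_k$ and $\gamma_k$.

Put $\mu_0=\sigma$. For $k=0,1,2$, the mass $\mu_k(B(z,r))$ is comparable to a power of $r$ times $u(z_r)^k$. Moreover, the maps in (S1) satisfy
\begin{equation}\label{distort}
\frac{\mu_k(\varphi(E))}{\mu_k(B(z',r'))}\asymp\frac{\mu_k(E)}{\mu_k(B(z,r))},\qquad E\subset\sS\cap B(z,r/2).
\end{equation}
Steps 1--3 show that, if two of the three measures are not mutually singular, then $\sS$ is as in (a).

\smallskip
{\it Step 1: the Green function decays like a power.} Suppose that $\mu_k$ and $\mu_l$ are not mutually singular, where $k\neq l$. By differentiation of measures, there are $z\in\sS$ and $a\in(0,\infty)$ such that
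\[
|\mu_k-a\mu_l|(B(z,r))=o\big(\mu_l(B(z,r))\big),\qquad r\to0.
\]
Pull back $\mu_k$ and $a\mu_l$ by a map from (S1) taking $B(y_i,r_0)$ into $B(z,r)$, and divide by $\mu_l(B(z,r))$. By \eqref{distort}, the resulting measures on $B_i$ are uniformly comparable to $\mu_k$ and $\mu_l$, respectively. They differ by $o(1)$ in total variation. Hence $\mu_k\asymp\mu_l$ on $\sS$. It follows that $u\asymp\delta^b$ on $A_{r_0}$ for some real $b$.

\smallskip
{\it Step 2: the boundary has a tangent plane somewhere.} Take a ball in $D^c$ touching $\sS$ at a point $z'$. Comparison with the Green function of its exterior gives $u(z'_r)\leq Cr^{\alpha/2}$. So $b\geq\alpha/2$.

Next take a small ball $B\subset D$ touching $\sS$ at a point $z$, and let $x\to z$ along its radius. Riesz's formula for the Poisson kernel of $B$ and Fatou's lemma give
\begin{equation}\label{fatou}
\liminf_{x\to z}\frac{u(x)}{\delta(x)^{\alpha/2}}\geq c\int_{B^c}\frac{u(y)\,\dd y}{(|y-z|+|y-z|^2)^{\alpha/2}|y-z|^d}>0.
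\end{equation}
Hence $b=\alpha/2$, and the integral is finite.

Suppose that $y\in\sS$ is close to $z$ and $\dist(y,B)\geq\theta|y-z|>0$. The ball given by \eqref{cork} inside $B(y,\theta|y-z|/2)$ contributes at least $c(\theta)>0$ to the integral in \eqref{fatou}. For fixed $\theta$, such points $y$ cannot accumulate at $z$. As $\sS$ does not meet $B$, we obtain
\[
\dist(y-z,P)=o(|y-z|),\qquad\sS\ni y\to z,
\]
where $z+P$ is the tangent hyperplane to $B$ at $z$.

\smallskip
{\it Step 3: the boundary is analytic.} Let $y\in\sS$, and let $\psi_n$ be a map from (S1) taking $B(y,r_0)$ into $B(z,1/n)$. A subsequence of $n(\psi_n-z)$ converges to a bi-Lipschitz conformal map $\psi$. By Step 2,
\[
\sS\cap B(y,r_0)\subset\Sigma:=\psi^{-1}(P).
\]
Let $V$ be the preimage under $\psi$ of a small ball centred at $\psi(y)$. If $\sS\cap V$ were a proper subset of $\Sigma\cap V$, then $V\setminus\sS$ would be connected. This is impossible, since it meets both $D$ and the interior of $D^c$. So $\sS$ coincides with $\Sigma$ near $y$, and $\sS$ is a compact analytic hypersurface. If $d\geq3$, then $\psi$ is M\"obius, and each component of $\sS$ is a round sphere.

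\smallskip
{\it Step 4: the dimension drops.} Suppose that $\mu=\mu_k$ is singular with respect to $\sigma$. Put
\[
R(z,r)=r^{-s}\mu(B(z,r)),\qquad Y(r)=\int R(z,r)^{1/2}\,\sigma(\dd z).
\]
We have $R(\cdot,r)\to0$ $\sigma$-almost everywhere, and $\int R(\cdot,r)\,\dd\sigma\leq C$ by \eqref{AD}. So $Y(r)\to0$.

Let $\varphi$ be a map from (S1) taking $B(z,r)$ into $B(y_1,r_0)$. The measure $\mu$ is doubling. By \eqref{distort}, for $y\in\sS\cap B(z,r/4)$ and small $\rho$,
\[
R(y,r\rho)\asymp R(z,r)R(\varphi(y),\rho).
\]
Integrate the square root of this with respect to $\sigma$, and sum over $z$ in a maximal $r/4$-separated set. This gives $Y(r\rho)\leq CY(r)Y(\rho)$. Consequently $Y(r)\leq Cr^{2\eta}$ for some $\eta>0$. Covering $\sS$ by balls of radius $r$, we find
\[
\mu\{z:R(z,r)\leq r^{-2\eta}\}\leq Cr^{-\eta}Y(r)\leq Cr^\eta.
\]
By the Borel--Cantelli lemma, $\mu$-almost every $z$ satisfies $\mu(B(z,r))\geq r^{s-2\eta}$ for all small dyadic $r$. The set of such $z$ has Hausdorff dimension at most $s-2\eta$.\hfill$\square$

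\section{Proof of Theorem \ref{main3}}

\subsection{Capacity}

The function $g$ is positive and non-increasing on $(0,\infty)$, and it vanishes at infinity. It is continuous there, because each transition density is the convolution of two integrable functions that are bounded away from the origin.

We use the following standard facts about bounded open sets $A$; see \cite{Hawkes} and \cite[Chapter 8]{Sato}. Capacity is monotone and subadditive, and $\Cp(K_\eps)\to0$ exactly when the compact set $K$ is polar. A measure whose potential is at least $1$ on $A$ has mass at least $\Cp(A)$. Finally, $1/\Cp(A)$ is the infimum, over probability measures $\nu$ on $A$, of
\begin{equation}\label{energy}
I(\nu)=\iint g(|x-y|)\,\nu(\dd x)\nu(\dd y)=\frac1{(2\pi)^d}\int\frac{|\hat\nu(\xi)|^2}{\Psi(\xi)}\,\dd\xi.
\end{equation}

Part (i) of the next lemma extends the contraction principle for Riesz capacities \cite{Landkof}. Part (ii) is an analogue of Kneser's inequality for volumes \cite{Kneser}.

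\begin{lemma}\label{capacity}
Let $\lambda\geq1$, let $A,A'$ be bounded and open, and let $K,K'$ be compact.
\begin{enumerate}
\item[(i)] If a Borel map $\phi:A'\to A$ satisfies $|\phi(x)-\phi(y)|\geq|x-y|/\lambda$, then $\Cp(A')\leq\lambda^{2d}\Cp(A)$.
\item[(ii)] We have $\Cp(K_{\lambda\eps})\leq\lambda^{2d}\Cp(K_\eps)$.
\item[(iii)] If $K$ and $K'$ are disjoint and polar, then $\Cp(K_\eps\cup K'_\eps)\sim\Cp(K_\eps)+\Cp(K'_\eps)$.
\item[(iv)] If $K$ is polar and $W'\Subset W$ are open, then
\[
(1-o(1))\Cp(K_\eps\cap W')\leq e_{K_\eps}(W)\leq\Cp(K_\eps\cap W).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Watanabe}, the L\'evy measure has a radial non-increasing density. A change of variables in the L\'evy--Khintchine formula gives $\Psi(\xi/\lambda)\leq\lambda^d\Psi(\xi)$. By \eqref{energy}, shrinking a measure by the factor $\lambda$ multiplies its energy by at most $\lambda^{2d}$. Since $g$ is monotone, $I(\phi_*\nu)\leq\lambda^{2d}I(\nu)$. This proves (i).

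Let $\pi(x)$ be a Borel choice of nearest point in $K$. Then $(\pi(x)-\pi(y))\cdot(x-y)\geq0$. So $\phi(x)=\pi(x)+(x-\pi(x))/\lambda$ satisfies the hypothesis of (i). It maps $K_{\lambda\eps}$ into $K_\eps$, which proves (ii).

For (iii), mix nearly optimal measures on $K_\eps$ and $K'_\eps$ in proportion to the two capacities. Their mutual energy is bounded, while both capacities tend to zero.

In (iv), the part of $e_{K_\eps}$ outside $W$ has potential $O(\Cp(K_\eps))=o(1)$ on $W'$. This gives the first inequality. For the second, use the construction of Section \ref{potentials} with no killing and $v=1$. The measures $f^n_A(y)\dd y$ converge weakly to $e_A$, since their potentials increase to that of $e_A$. Also $f^n_A\leq f^n_{A\cap W}$ on $W$.
\end{proof}

\subsection{Self-similar sets}

Put $\Cp_t(A)=\e^{2dt}\Cp(\e^{-t}A)$. Let $\nu^\eps_t$ be the image under $x\mapsto\e^tx$ of the equilibrium measure of $(\e^{-t}\sS)_\eps$, multiplied by $\e^{2dt}/\Cp(\sS_\eps)$. The set $\e^{-t}\sS$ is polar, by Lemma \ref{capacity}(i).

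Suppose that $\lambda=\e^{t'-t}$ is allowed for $(\varphi,z)$, and put $\ell=\theta|\varphi'(z)|$ with $\theta>1$. Choose $V$ on which \eqref{distance} holds and $\varphi$ is $\ell$-Lipschitz. Apply Lemma \ref{capacity}(i), with constant $\ell/\lambda$, to the map $y\mapsto\e^{-t}\varphi^{-1}(\e^{t'}y)$. For $W'\subset V$ we obtain
\[
\Cp_{t'}\big(\sS_{\e^{t'}\eps}\cap\varphi(W')\big)\leq\ell^{2d}\Cp_t\big(\sS_{\e^t\eps}\cap W'\big).
\]
By Lemma \ref{capacity}(iv), the hypothesis \eqref{local} holds with $J_\varphi=|\varphi'|^{2d}$. The pair $(2d-s,\sigma)$ satisfies \eqref{conf} for this cocycle. So Proposition \ref{criterion} gives $\nu^\eps_0\to\sigma$.

\subsection{Rectifiable sets}

Identify $\R^s$ with $\R^s\times\{0\}$. Put $Q=[0,1]^s$ and $\mathsf c(\eps)=\Cp(Q_\eps)$. We show that
\begin{equation}\label{content}
\Cp(\sS_\eps)\sim\cH^s(\sS)\,\mathsf c(\eps),\qquad\eps\to0.
\end{equation}

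{\it Step 1: flat sets.} Let $E\subset[-b,b]^s$ be compact, and let $N\geq2$ be an integer. Integrate the equilibrium measures of $E_\eps+a$ over $a\in[-b,N+b]^s$. The result has mass $(N+2b)^s\Cp(E_\eps)$. Its potential is at least $\cH^s(E)$ on the cylinder
\[
U=(0,N)^s\times\{y\in\R^{d-s}:|y|<\eps\}.
\]
Therefore
\[
\cH^s(E)\Cp(U)\leq(N+2b)^s\Cp(E_\eps).
\]
For small $\eps$, the cylinder contains the $\eps$-neighbourhoods of $(N-1)^s$ disjoint translates of $Q$.

By rectifiability, $\sS$ contains the image of some such $E$, with $\cH^s(E)>0$, under a bi-Lipschitz map of $\R^d$. By Lemma \ref{capacity}(i), that set $E$ is polar. Hence $\mathsf c(\eps)\to0$. For general $E$, Lemma \ref{capacity}(iii) now gives $\liminf\Cp(E_\eps)/\mathsf c(\eps)\geq\cH^s(E)$, on letting $N\to\infty$.

Conversely, $Q$ contains $(N-1)^s$ disjoint cubes of side $1/N$, while $E$ is covered by $(\cH^s(E)+o(1))N^s$ such cubes as $N\to\infty$. Lemma \ref{capacity}(iii) and subadditivity give the matching upper bound. So $\Cp(E_\eps)/\mathsf c(\eps)\to\cH^s(E)$.

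\smallskip
{\it Step 2: the lower bound.} Let $\eta>0$ be small. Up to a null set, $\sS$ is covered by countably many $C^1$ manifolds. So there is a compact set $K\subset\sS$, with $\cH^s(\sS\setminus K)<\eta$, which is a finite disjoint union of images of flat compact sets under $(1+\eta)$-bi-Lipschitz maps of $\R^d$. By Step 1 and Lemma \ref{capacity}, all limit points of $\Cp(K_\eps)/\mathsf c(\eps)$ are within $C\eta$ of $\cH^s(\sS)$. The same is true of $|K_r|/(b_{d-s}r^{d-s})$. By \eqref{mink},
\begin{equation}\label{rest}
|\sS_r\setminus K_r|\leq C\eta r^{d-s}\quad\text{for all small }r.
\end{equation}
The same construction can be made inside $\sS\cap W'$ for any open $W'$. With Lemma \ref{capacity}(iv), it gives
\begin{equation}\label{open}
\liminf_{\eps\to0}e_{\sS_\eps}(W)/\mathsf c(\eps)\geq\cH^s(\sS\cap W),\qquad W\text{ open}.
\end{equation}

\smallskip
{\it Step 3: the upper bound.} Fix $\theta\in(0,1)$. By Lemma \ref{capacity}(ii), $\mathsf c$ is continuous. So for small $\eps$ there is $\eps'>\eps$ with
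\[
\mathsf c(\eps')=(1+\theta)\mathsf c(\eps).
\]
We have $\eps'\to0$ as $\eps\to0$. The same lemma gives $\rho:=(\eps'-\eps)/2\geq c_\theta\eps'$. Let $F=\{x\in\sS:\dist(x,K)\geq2\rho\}$. Then $\sS_\eps\subset K_{\eps'}\cup F_\eps$, and we must bound $\Cp(F_\eps)$.

Let $\Gamma=-\dd g$ and $\omega(r)=r^d(r+\eps)^{s-d}$. The energy can be written as
\[
I(\nu)=\int_0^\infty(\nu\otimes\nu)(|x-y|<r)\,\Gamma(\dd r).
\]
The uniform law on $Q\times\{|y|<\eps\}$ gives a ball of radius $r$ mass at most $\min(C\omega(r),b_sr^s)$. Hence, for fixed $N$ and small $\eps$,
\[
\frac1{\mathsf c(\eps)}\leq C\int_0^{N\eps'}\omega\,\dd\Gamma+\int_{N\eps'}^{1/N}b_sr^s\,\Gamma(\dd r)+g(1/N).
\]
On $Q_{\eps'}$, the potential of $s$-dimensional Lebesgue measure on $[-1/N,1+1/N]^s$ is at least $(1-1/N)^s$ times the middle term. So the middle term is at most $(1+2/N)^s(1-1/N)^{-s}/\mathsf c(\eps')$. Choose $N=N(\theta)$ to make this at most $(1+\theta/2)/\mathsf c(\eps')$. Since $\mathsf c(\eps)\to0$, we deduce that, for small $\eps$,
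\begin{equation}\label{scales}
\int_0^{N\eps'}\omega\,\dd\Gamma\geq\frac{c_\theta}{\mathsf c(\eps)}.
\end{equation}

For $r\leq\rho$ we have $F_r\subset\sS_r\setminus K_r$. For $r>\rho$ we have $|F_r|\leq C(r/\rho)^d|F_\rho|$. So \eqref{rest} gives
\[
|F_{r+\eps}|\leq C_\theta\eta(r+\eps)^{d-s},\qquad r\leq N\eps'.
\]
For such $r$, the set $F_\eps$ meets at most $C_\theta\eta/\omega(r)$ cells of a grid of cubes of diameter $r/2$. By the Cauchy--Schwarz inequality, every probability measure $\nu$ on $F_\eps$ satisfies $(\nu\otimes\nu)(|x-y|<r)\geq\omega(r)/(C_\theta\eta)$. With \eqref{scales}, this gives $\Cp(F_\eps)\leq C_\theta\eta\,\mathsf c(\eps)$. Therefore
\[
\limsup_{\eps\to0}\frac{\Cp(\sS_\eps)}{\mathsf c(\eps)}\leq(1+\theta)(\cH^s(\sS)+C\eta)+C_\theta\eta.
\]
Let $\eta\to0$ and then $\theta\to0$. Together with \eqref{open}, this proves \eqref{content} and the weak convergence of $e_{\sS_\eps}/\Cp(\sS_\eps)$ to $\sigma$.

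\subsection{The conditioned process}

In both cases, the function $y\mapsto\p_y(T_{\sS_\eps}<\infty)/\Cp(\sS_\eps)$ is the potential of a probability measure converging to $\sigma$. It therefore converges to $H$ pointwise and boundedly outside any neighbourhood of $\sS$. It also converges in $L^1_{\rm loc}(\R^d)$, because $g(|\cdot|)$ is locally integrable. For $x\notin\sS$, the density of $X_t$ under $\p_x$ is bounded near $\sS$, by unimodality. The Markov property now gives \eqref{conv}, as in the proof of Theorem \ref{main1}.

The law $\p^H_x$ is a mixture of the $g(|\cdot-z|)$-transforms, with weights $g(|x-z|)\sigma(\dd z)/H(x)$. By Hunt's switching identity, such a transform enters every ball $B(z,r)$ before its lifetime. The probability that it is afterwards at distance more than $\rho$ from $z$ is at most
\[
g(\rho)\,\p_x(T_{B(z,r)}<\infty)/g(|x-z|).
\]
This tends to zero with $r$, since $z$ is polar. So the path converges to $z$. Its lifetime is finite because $g(|x-\cdot|)g(|\cdot-z|)$ is locally integrable.\hfill$\square$

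\section{Concluding remarks}

Remark \ref{sharp} shows that the problem raised in \cite{KPS} has no positive answer for all compact sets, even Ahlfors regular ones. We have not characterised the sets for which the conditioning converges. In particular, Theorem \ref{main1} is confined to the stable process and does not cover boundaries without symmetries, such as general Lipschitz ones. Theorem \ref{main2} uses an exterior ball, so it leaves open whether $\mu_2$ is singular when $D^c$ is a non-polar set with empty interior. It would also be interesting to know whether $\mu_1$ tends to Hausdorff measure as $\alpha\downarrow0$ and to Brownian harmonic measure as $\alpha\uparrow2$.

\appendix
\section*{Appendix: The examples}

Condition (S1) follows from two properties:
\begin{itemize}
\item[(A)] each small ball $B(z,r)$ with $z\in\sS$ carries an element of $\cG$ that multiplies distances by a factor comparable to $1/r$;
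\item[(B)] the $\cG$-orbit of each point of $\sS$ is dense in $\sS$.
\end{itemize}
Indeed, let $\varphi_1$ and $\varphi_2$ be given by (A) for $(z,r)$ and $(z',r')$. The range of $\varphi_2$ contains a ball of fixed radius $c_1$ centred on $\sS$. By (B) and compactness, there is $c_2>0$ such that any ball of radius $c_2$ centred on $\sS$ is mapped into any such ball by one of finitely many bi-Lipschitz maps $\psi\in\cG$. Then $\varphi_2^{-1}\circ\psi\circ\varphi_1$ is defined on $B(z,cr)$. This gives (S1) after renaming the radius.

For the sphere, take the M\"obius maps that preserve the ball. Here $\Lambda=\R$.

For the Koch snowflake, take the symmetries that are similarities with ratio a power of $3$. A ball of radius $c3^{-n}$ meets at most two arcs of generation $n$, and these are adjacent. There are two types of adjacent pair, and both occur inside every arc. This gives (A) and (B). The dilation by $1/3$ about a vertex gives (S2).

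For a self-similar set with strong separation, take the family generated by its defining similarities, restricted to a small neighbourhood of the set. Properties (A) and (B) are immediate. Each generator has a fixed point in the set, which gives (S2).

In the last two examples the point at infinity is removed from $D$. For a hyperbolic rational map, take the family generated by its univalent branches. Expansion and Koebe's distortion theorem give (A), and density of backward orbits gives (B). The prime orbit theorem of Oh and Winter \cite[Theorem 1.1]{OW} implies that $\Lambda=\R$, unless the map is conjugate to $z\mapsto z^{\pm n}$. In that case the Julia set is a circle, and we use M\"obius maps instead.

For a convex cocompact group, take the restrictions of its elements. Expansion and minimality on the limit set give (A) and (B); see \cite{Sullivan}. The length spectrum is not arithmetic \cite{Kim}, so $\Lambda=\R$.

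\begin{thebibliography}{99}
\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki (2008) Estimates and structure of $\alpha$-harmonic functions. {\it Probab. Theory Related Fields} {\bf 140}, 345--381.
\bibitem{BZ} K. Bogdan and T. \.Zak (2006) On Kelvin transformation. {\it J. Theoret. Probab.} {\bf 19}, 89--120.
\bibitem{BM} R. Bowen and B. Marcus (1977) Unique ergodicity for horocycle foliations. {\it Israel J. Math.} {\bf 26}, 43--67.
\bibitem{Calef} M. T. Calef (2009) Riesz $s$-equilibrium measures on $d$-dimensional fractal sets as $s$ approaches $d$. arXiv:0905.2197.
\bibitem{CH} M. T. Calef and D. P. Hardin (2008) Riesz $s$-equilibrium measures on $d$-rectifiable sets as $s$ approaches $d$. arXiv:0808.3802.
\bibitem{Carleson} L. Carleson (1985) On the support of harmonic measure for sets of Cantor type. {\it Ann. Acad. Sci. Fenn. Ser. A I Math.} {\bf 10}, 113--123.
\bibitem{CW} K. L. Chung and J. B. Walsh (2005) {\it Markov Processes, Brownian Motion, and Time Symmetry}. Springer.
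\bibitem{CFR} R. Colombo, X. Fern\'andez-Real and X. Ros-Oton (2026) The fractional Laplacian in Lipschitz domains: Dahlberg's theorem and $L^2$-solvability. arXiv:2607.14909.
\bibitem{Doob} J. L. Doob (1957) Conditional Brownian motion and the boundary limits of harmonic functions. {\it Bull. Soc. Math. France} {\bf 85}, 431--458.
\bibitem{DW} L. D\"oring and P. Weissmann (2018) Stable processes conditioned to hit an interval continuously from the outside. arXiv:1809.06734.
\bibitem{Falconer} K. J. Falconer (1989) Dimensions and measures of quasi self-similar sets. {\it Proc. Amer. Math. Soc.} {\bf 106}, 543--554.
\bibitem{Federer} H. Federer (1969) {\it Geometric Measure Theory}. Springer.
\bibitem{FLS} R. L. Frank, E. H. Lieb and R. Seiringer (2008) Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators. {\it J. Amer. Math. Soc.} {\bf 21}, 925--950.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda (2011) {\it Dirichlet Forms and Symmetric Markov Processes}, second edition. De Gruyter.
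\bibitem{Hawkes} J. Hawkes (1979) Potential theory of L\'evy processes. {\it Proc. London Math. Soc.} {\bf 38}, 335--352.
\bibitem{KK} M. Kesseb\"ohmer and S. Kombrink (2010) Fractal curvature measures and Minkowski content for one-dimensional self-conformal sets. arXiv:1012.5399.
\bibitem{Kim} I. Kim (2006) Length spectrum in rank one symmetric space is not arithmetic. {\it Proc. Amer. Math. Soc.} {\bf 134}, 3691--3696.
\bibitem{Kneser} M. Kneser (1951) \"Uber den Rand von Parallelk\"orpern. {\it Math. Nachr.} {\bf 5}, 241--251.
\bibitem{KKPS} M. Kwa\'snicki, A. E. Kyprianou, S. Palau and T. Saizmaa (2020) Oscillatory attraction and repulsion from a subset of the unit sphere or hyperplane for isotropic stable L\'evy processes. arXiv:2011.07402.
\bibitem{KPS} A. E. Kyprianou, S. Palau and T. Saizmaa (2019) Attraction to and repulsion from a subset of the unit sphere for isotropic stable L\'evy processes. arXiv:1911.05867.
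\bibitem{Lalley} S. P. Lalley (1989) Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits. {\it Acta Math.} {\bf 163}, 1--55.
\bibitem{Landkof} N. S. Landkof (1972) {\it Foundations of Modern Potential Theory}. Springer.
\bibitem{Naga} M. Nagasawa (1964) Time reversions of Markov processes. {\it Nagoya Math. J.} {\bf 24}, 177--204.
\bibitem{OW} H. Oh and D. Winter (2017) Prime number theorems and holonomies for hyperbolic rational maps. {\it Invent. Math.} {\bf 208}, 401--440.
\bibitem{PUZ} F. Przytycki, M. Urba\'nski and A. Zdunik (1989) Harmonic, Gibbs and Hausdorff measures on repellers for holomorphic maps, I. {\it Ann. of Math.} {\bf 130}, 1--40.
\bibitem{Sato} K. Sato (1999) {\it L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\bibitem{SW} R. Song and J.-M. Wu (1999) Boundary Harnack principle for symmetric stable processes. {\it J. Funct. Anal.} {\bf 168}, 403--427.
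\bibitem{Sullivan} D. Sullivan (1979) The density at infinity of a discrete group of hyperbolic motions. {\it Publ. Math. IH\'ES} {\bf 50}, 171--202.
\bibitem{Watanabe} T. Watanabe (1983) The isoperimetric inequality for isotropic unimodal L\'evy processes. {\it Z. Wahrsch. Verw. Gebiete} {\bf 63}, 487--499.
\end{thebibliography}

\end{document}
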